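\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[New disorder solutions for the generalized 2D Ising model]
{New disorder solutions for the generalized 2D Ising model, their classification and maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The square-lattice Ising model with a magnetic field and all two-, three- and four-spin interactions within a face has ten couplings. Its disorder solutions of Baxter and Khrapov, which form eight-dimensional sets, come from summing out one corner of a face. We obtain the free energy in closed form on a seven-parameter family whose generic point satisfies this condition at none of the four corners. On a six-parameter subfamily the largest eigenvalue of the elementary transfer matrix is the same for all widths $L\ge2$. We prove that the enlarged list is complete among the models whose row transfer matrix reproduces the weight of a nearest-neighbour spin chain. Finally, with no assumption on the eigenvector, we prove that the couplings for which the largest eigenvalue is constant for all large widths form a set of dimension exactly eight. Thus no nine-parameter disorder solution exists in either sense.
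\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Onsager's solution \cite{Onsager} has no known extension to a general magnetic field. On special subsets of the space of couplings, however, the free energy is elementary even with a field and multi-spin terms. These disorder solutions go back to Stephenson \cite{Stephenson} and are related to stochastic crystal growth \cite{WG,Verhagen,Rujan}. Baxter \cite{Baxter} and Jaekel and Maillard \cite{JM} gave local sufficient conditions for them, and Batchelor and van Leeuwen \cite{BvL} derived them from a general decimation method.

For the ten-parameter model with all interactions within a face, Khrapov \cite{K1} found a seven-parameter solution on which the largest eigenvalue of the transfer matrix does not depend on the width of the lattice. He later extended it to eight parameters \cite{K2,K3}, and we know of no larger family. These works fix the form of the eigenvector in advance. They leave open whether there are other solutions and whether the number eight can be increased.

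In this article we answer both questions. There are other solutions (Theorem \ref{new}). Together with the old ones they exhaust the solutions built on a nearest-neighbour chain (Theorem \ref{class}). The number eight cannot be increased by any choice of eigenvector (Theorem \ref{dim}).

We use the model of \cite{K1}. Let $a,b$ be the lower left and lower right spins of a face, and $c,d$ the upper left and upper right spins, all equal to $\pm1$. For couplings $K=(K_1,\dots,K_9,h')\in\RR^{10}$, measured in units of $k_BT$, the weight of a face is
\begin{equation}\label{weight}
\begin{split}
W_K(a,b,c,d)=\exp(&K_1ab+K_2ac+K_3bc+K_4ad+K_5acd\\
&+K_6abc+K_7abd+K_8bcd+K_9abcd+h'a).
\end{split}
\end{equation}
With helical boundary conditions of width $L$ the spins form one sequence, and the $i$th face is $(\sigma_i,\sigma_{i+1},\sigma_{i+L},\sigma_{i+L+1})$. For any face weight $W$ the elementary transfer matrix $\Theta_L$ acts on functions of $L+1$ spins by
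\begin{equation}\label{theta}
(\Theta_Lv)(a,w)=\sum_{d}W(a,w_1,w_L,d)\,v(w,d),\qquad w\in\{\pm1\}^L .
\end{equation}
For $W>0$ it is primitive. By the Perron--Frobenius theorem \cite{Seneta}, its largest eigenvalue $\lambda_L$ is the only one with a positive eigenvector. The free energy per site is $-k_BT\ln\kappa$, where $\kappa=\lim_L\lambda_L$. Since the interaction is bounded and of finite range, $\kappa$ is also the partition function per site of large squares with any boundary conditions.

For positive functions $f,g$ of two spins and a constant $F>0$, consider the gauge transformation
\begin{equation}\label{gauge}
P(a,b,c,d)=W_K(a,b,c,d)\,\frac{f(c,d)\,g(b,d)}{F\,f(a,b)\,g(a,c)} .
\end{equation}
It divides $\Theta_L$ by $F$ and conjugates it by the diagonal matrix with entries $g(\sigma_0,\sigma_L)\prod_{i=1}^Lf(\sigma_{i-1},\sigma_i)$. Hence $\lambda_L(W_K)=F\lambda_L(P)$.

Every positive $P$ has the form \eqref{gauge}, with unique $K$ and $F$. To find them, expand $\ln P$ in the sixteen monomials in $a,b,c,d$. The constant term is $-\ln F$. The coupling $K_1$ is the sum of the coefficients of $ab$ and $cd$, $K_2$ is the sum of those of $ac$ and $bd$, and $h'$ is the sum of the four linear coefficients. The other couplings are the coefficients of their own monomials. What remains is an arbitrary combination of the five gauge terms
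\begin{equation}\label{five}
cd-ab,\qquad bd-ac,\qquad b-a,\qquad c-a,\qquad d-b .
\end{equation}

Let $\cB_d$ be the set of $K$ for which some $P$ in \eqref{gauge} satisfies
\begin{equation}\label{corner}
\sum_dP(a,b,c,d)=1\quad\text{for all }a,b,c.
\end{equation}
Define $\cB_a,\cB_b,\cB_c$ by summing over the other corners. One-corner conditions of this type are due to \cite{Baxter,JM}. The eight equations solved in \cite{K2,K3} for this model are \eqref{corner}. Those of \cite{K1} are the special case in which $f$ depends on one spin. On $\cB_d$ the matrix $\Theta_L(P)$ has unit row sums, and on $\cB_a$ it has unit column sums. Therefore
\begin{equation}\label{const}
\lambda_L=\kappa\quad\text{for all }L\ge1\quad\text{on }\cB_a\cup\cB_d .
\end{equation}

\section{Formulas for the free energy and description of the set of solutions}\label{results}

Throughout, the dimension of a set of couplings is its Hausdorff dimension. We regard a weight $P$ as four $2\times2$ matrices $P_{ab}$ with entries $P_{ab}(c,d)=P(a,b,c,d)$, and write $\one=(1,1)^T$. Let $\cN$ be the set of $K$ for which some $P$ in \eqref{gauge} has the form
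\begin{equation}\label{twoway}
\begin{gathered}
P_{++}=p,\qquad P_{--}=q,\qquad P_{-+}=r,\qquad P_{+-}=\one\one^T,\\
p\one=\one,\qquad \one^Tq=\one^T,\qquad \one^Tr\one=1 .
\end{gathered}
\end{equation}
This describes a crystal that grows in two directions. A new row starts above each pair $(-,+)$ of the old row. It spreads to the right over the plus spins and to the left over the minus spins. So the corner that can be summed out depends on the configuration.

Let us give the formulas for $\cN$ in the order in which they are evaluated. Given $K_3,\dots,K_9$, put
\begin{equation}\label{ab}
\begin{aligned}
\alpha_1&=2(K_8+K_9),&\alpha_2&=-2(K_3+K_6),\\
\beta_1&=2(K_9-K_5),&\beta_2&=2(K_4-K_7).
\end{aligned}
\end{equation}
Let $\alpha,\beta$ be real solutions of
\begin{equation}\label{tanh}
\tanh\alpha\,\tanh\alpha_1=\tanh\alpha_2,\qquad
\tanh\beta\,\tanh\beta_1=\tanh\beta_2 .
\end{equation}
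They exist and are unique on the open cone $|\alpha_2|<|\alpha_1|$, $|\beta_2|<|\beta_1|$ in $\RR^7$. If $\alpha_1=\alpha_2=0$, then $\alpha$ is arbitrary, and similarly for $\beta$. Put
\begin{equation}\label{gam}
\gamma_1=\beta+2(K_3-K_6),\quad \gamma_2=\alpha-2(K_4+K_7),\quad \gamma_3=2(K_8-K_5),
\end{equation}
\begin{equation}\label{ABC}
\begin{gathered}
A=2\cosh2\alpha+2\cosh2\alpha_1,\qquad B=2\cosh2\beta+2\cosh2\beta_1,\\
C=2e^{\gamma_3}\cosh(\gamma_1+\gamma_2)+2e^{-\gamma_3}\cosh(\gamma_1-\gamma_2).
\end{gathered}
\end{equation}
The three remaining couplings are
\begin{equation}\label{three}
\begin{aligned}
K_1&=K_8+K_9-K_5+\tfrac18\ln\frac{C^2}{AB},\\
K_2&=K_6-K_7+\tfrac12(\alpha-\beta),\\
h'&=K_3-K_4+\tfrac12(\alpha+\beta)+\tfrac14\ln\frac BA .
\end{aligned}
\end{equation}

\begin{theorem}\label{new}
\begin{enumerate}
\item The set $\cN$ is given by \eqref{ab}--\eqref{three} and has dimension seven. On it the free energy per site is
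\begin{equation}\label{free}
-k_BT\ln F,\qquad F=(ABC^2)^{1/8}.
\end{equation}
\item On the six-dimensional subfamily $\cN_0\subset\cN$ given by $K_5=K_9$ and $K_4=K_7$, we have $\lambda_L=F$ for every $L\ge2$.
\item A point \eqref{twoway} lies in $\cB_a\cup\cB_d$ if and only if $qr\one=r\one$. It lies in $\cB_b\cup\cB_c$ if and only if $\one^Trp=\one^Tr$. In particular, apart from subsets of smaller dimension, the points of $\cN$ and of $\cN_0$ satisfy none of the four one-corner conditions.
\end{enumerate}
\end{theorem}

\noindent\textbf{Example.} For real $J$ take $\alpha=\beta=0$ and
\[
K_3=K_4=K_7=J,\qquad K_6=-J,\qquad K_5=K_8=K_9=0 .
\]
Then $A=B=4$ and $C=4\cosh^24J$, so
\[
K_1=\tfrac12\ln\cosh4J,\quad K_2=-2J,\quad h'=0,\quad
\lambda_L=2\sqrt{\cosh4J}\quad(L\ge2).
\]
All entries of $p$ and $q$ equal $1/2$, and $r(c,d)=e^{4J(c-d)}/C$. For $J\ne0$ neither $r\one$ nor $\one^Tr$ is uniform. So this model lies outside all four sets $\cB_a,\dots,\cB_d$, and in particular outside the families of \cite{K1,K2,K3}.

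\medskip

We say that $K$ satisfies the \emph{chain condition} if one row of faces reproduces the weight of some nearest-neighbour chain, up to boundary terms. Precisely, there must be $f>0$ and $F>0$ such that
\begin{equation}\label{chain}
\sum_{\tau_0,\dots,\tau_n}\prod_{i=1}^nW_K(\sigma_{i-1},\sigma_i,\tau_{i-1},\tau_i)f(\tau_{i-1},\tau_i)
=e^{o(n)}F^n\prod_{i=1}^nf(\sigma_{i-1},\sigma_i)
\end{equation}
as $n\to\infty$, uniformly in $\sigma_0,\dots,\sigma_n$. Applying \eqref{chain} to each row of an $n\times n$ square gives $\kappa=F$.

\begin{theorem}\label{class}
Let $\cN^*$ be the image of $\cN$ under the reflection $a\leftrightarrow b$, $c\leftrightarrow d$. The chain condition holds if and only if
\[
K\in\cB_c\cup\cB_d\cup\cN\cup\cN^* .
\]
Consequently it holds in at least one of the four lattice directions if and only if $K$ lies in one of $\cB_a,\dots,\cB_d$ or in an image of $\cN$ under a symmetry of the square.
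\end{theorem}

The other characteristic property of the solutions in \cite{K1} is a constant largest eigenvalue. By Theorem \ref{new}, this property does not imply a one-corner condition. It does imply the same bound on the dimension.

\begin{theorem}\label{dim}
The set $\cD$ of all $K\in\RR^{10}$ for which $\lambda_L(W_K)$ is constant for all sufficiently large $L$ has dimension exactly eight. The same is true of the set on which $\lambda_2=\lambda_3=\lambda_5=\lambda_7$.
\end{theorem}

\begin{remark}
Suppose a proposed positive eigenvector turns $\Theta_Lv=Fv$, for all large $L$, into one system of equations independent of $L$. Then every solution of that system lies in $\cD$. So Theorem \ref{dim} covers such eigenvectors with interactions of any finite range, and matrix products of any size. It does not list all components of $\cD$, and Theorem \ref{class} does not treat chains of longer range.
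\end{remark}

The three theorems are proved in Sections \ref{pf1}, \ref{pf2} and \ref{pf3}.

\section{Deriving the formulas for the new family}\label{pf1}

For $P$ as in \eqref{gauge}, the factors $g$ cancel along a row except at its two ends. Hence \eqref{chain}, with the same $f$ and $F$, is equivalent to
\begin{equation}\label{prod}
\one^TP_{\sigma_0\sigma_1}P_{\sigma_1\sigma_2}\cdots P_{\sigma_{n-1}\sigma_n}\one=e^{o(n)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{new}]
(1) Let $P$ have the form \eqref{twoway}. The factors $P_{+-}=\one\one^T$ cut the left side of \eqref{prod} into scalars of three kinds:
\[
\one^Tq^krp^l\one=1,\qquad \one^Tp^l\one=2,\qquad \one^Tq^k\one=2\qquad(k,l\ge0).
\]
A piece between two cuts starts with a minus spin and ends with a plus spin, so it is of the first kind. The product is therefore $1$, $2$ or $4$. Thus the chain condition holds and $\kappa=F$.

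It remains to compute $K$ and $F$. If $\alpha_2$ is defined by \eqref{tanh}, then
$2\cosh(\alpha+\alpha_1c)=A^{1/2}e^{\alpha_2c}$ for $c=\pm1$, and the same holds for $\beta$ and $B$. So the positive triples $(p,q,r)$ in \eqref{twoway} are parametrized bijectively by $(\alpha,\alpha_1,\beta,\beta_1,\gamma_1,\gamma_2,\gamma_3)\in\RR^7$:
\begin{align*}
\ln p(c,d)&=-\tfrac12\ln A-\alpha_2c+\alpha d+\alpha_1cd,\\
\ln q(c,d)&=-\tfrac12\ln B+\beta c-\beta_2d+\beta_1cd,\\
\ln r(c,d)&=-\ln C+\gamma_1c+\gamma_2d+\gamma_3cd .
\end{align*}
Substitute these in
\[
4\ln P=(1+a)(1+b)\ln p+(1-a)(1-b)\ln q+(1-a)(1+b)\ln r
\]
and read off the couplings as in Section \ref{intro}. We get
\begin{align*}
4K_3&=-\alpha_2-\beta+\gamma_1,& 4K_6&=-\alpha_2+\beta-\gamma_1,\\
4K_4&=\alpha+\beta_2-\gamma_2,& 4K_7&=\alpha-\beta_2-\gamma_2,\\
4K_5&=\alpha_1-\beta_1-\gamma_3,& 4K_8&=\alpha_1-\beta_1+\gamma_3,\\
4K_9&=\alpha_1+\beta_1-\gamma_3.
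\end{align*}
These seven equations are equivalent to \eqref{ab} and \eqref{gam}. The other coefficients give
\begin{align*}
4K_1&=\alpha_1+\beta_1+\gamma_3+\ln C-\tfrac12\ln(AB),\\
4K_2&=(-\alpha_2-\beta-\gamma_1)+(\alpha+\beta_2+\gamma_2),\\
4h'&=(-\alpha_2+\beta+\gamma_1)+(\alpha-\beta_2+\gamma_2)+\ln(B/A),\\
4\ln F&=\ln C+\tfrac12\ln(AB).
\end{align*}
By \eqref{ab} and \eqref{gam}, these are \eqref{three} and \eqref{free}. The set $\cN$ is a smooth image of $\RR^7$ and contains a graph over an open cone in $\RR^7$. Hence it has dimension seven.

(2) The subfamily $\cN_0$ is the image of the hyperplane $\beta_1=0$. On it $K_3,K_4,K_5,K_6,K_8$ can range over an open set, and $K_2$ is free because $\beta$ is free. So its dimension is six. Here $q(c,d)=q(c)$ does not depend on $d$. Define positive vectors
\[
u_{++}=u_{+-}=\one,\qquad u_{-+}=r\one,\qquad u_{--}=(q(+),q(-))^T.
\]
For either value of a spin $e$ we have $u_{+e}=\one$ and $\one^Tu_{-e}=1$. It follows that $P_{ab}u_{be}=u_{ab}$ for all $a,b,e$. For $L\ge2$, equation \eqref{theta} now shows that the positive vector
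\[
v(\sigma_0,\dots,\sigma_L)=u_{\sigma_0\sigma_1}(\sigma_L)
\]
satisfies $\Theta_L(P)v=v$. Hence $\lambda_L(W_K)=F$.

(3) Suppose $qr\one=r\one$. Then $u_+=\one$ and $u_-=r\one$ satisfy $P_{ab}u_b=u_a$. A further gauge transformation with $g(a,c)=u_a(c)$ gives \eqref{corner}.

Conversely, let $K\in\cB_a\cup\cB_d$. By \eqref{const} and part (1), $\lambda_1(P)=1$. So there is $v>0$ with $v(+,+)=1$ and
\[
v(a,b)=\sum_dP(a,b,b,d)\,v(b,d).
\]
The equations for $(a,b)=(+,+)$, $(-,+)$, $(+,-)$ give in turn
\[
v(+,-)=1,\qquad v(-,+)=(r\one)(+),\qquad v(-,-)=(r\one)(-).
\]
The equation for $(-,-)$ then reads $(r\one)(-)=(qr\one)(-)$. Both vectors have sum one, so $qr\one=r\one$.

The substitution $P(a,b,c,d)\mapsto P(-b,-a,-d,-c)$ exchanges $\cB_a\cup\cB_d$ with $\cB_b\cup\cB_c$. It preserves the form \eqref{twoway} and replaces $(p,q,r)$ by $(q^T,p^T,r^T)$, with the signs of the indices reversed. This gives the second criterion. Since $r$ varies independently of $p$ and $q$, each criterion is a nontrivial analytic equation in the parameters, both for $\cN$ and for $\cN_0$.
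\end{proof}

\section{Solving the chain condition}\label{pf2}

Semigroups of matrices with constant spectral radius were studied in general by Protasov and Voynov \cite{PV}. We need only an elementary case.

\begin{lemma}\label{semi}
Let $S$ be a semigroup of positive $2\times2$ matrices, all with spectral radius one. Then its elements have a common positive fixed column vector or a common positive fixed row vector.
\end{lemma}

\begin{proof}
For $X,Y\in S$ we have $X^n\to u\ell$ and $Y^n\to u'\ell'$. Here $u,u'$ are the right and $\ell,\ell'$ the left Perron vectors, with $\ell u=\ell'u'=1$. The spectral radius of $X^nY^n$ is one, so in the limit $(\ell u')(\ell'u)=1$. Therefore
\[
\det\begin{pmatrix}\ell\\ \ell'\end{pmatrix}\det\begin{pmatrix}u&u'\end{pmatrix}
=(\ell u)(\ell'u')-(\ell u')(\ell'u)=0 .
\]
Thus any two elements share a right or a left Perron direction. If two elements have different right directions, they share the left one. Any third element differs from one of them on the right, so it has the same left direction too.
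\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
On $\cB_c\cup\cB_d$ the left side of \eqref{prod} equals $2$ for a suitable $P$. The set $\cN$ was treated in Section \ref{pf1}, and $\cN^*$ follows by reflection.

Conversely, assume \eqref{chain}, and let $M$ be the weight \eqref{gauge} with $g=1$. For $s=\pm$ let $S_s$ be the semigroup of products $M_{\sigma_0\sigma_1}\cdots M_{\sigma_{n-1}\sigma_n}$ with $n\ge1$ and $\sigma_0=\sigma_n=s$. For $X\in S_s$, condition \eqref{prod} gives $\one^TX^k\one=e^{o(k)}$, so $X$ has spectral radius one. Lemma \ref{semi} applies to both semigroups. Reflection transposes them, so we may assume that $S_+$ fixes a positive column $u$. We shall show that then $K\in\cB_d\cup\cN$.

Put $u_+=u$ and $u_-=M_{-+}u$. Since $M_{++}$ and $M_{+-}M_{-+}$ belong to $S_+$, we have $M_{++}u_+=u_+$ and $M_{+-}u_-=u_+$. If also $M_{--}u_-=u_-$, the gauge $g(a,c)=u_a(c)$ gives \eqref{corner}, and $K\in\cB_d$.

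Suppose instead that $M_{--}u_-\ne u_-$. The vector $u_-$ is the right Perron vector of $M_{-+}M_{+-}\in S_-$, so $S_-$ has no common fixed column. It therefore fixes a positive row $\ell$. Next, $M_{+-}M_{--}M_{-+}\in S_+$ gives
\[
M_{+-}(M_{--}u_--u_-)=u-u=0 .
\]
Hence $M_{+-}$ has rank one. Its column space contains $u=M_{+-}u_-$, and its row space contains $\ell=(\ell M_{-+})M_{+-}$. After rescaling $\ell$ we have
\[
M_{+-}=u\ell,\qquad M_{++}u=u,\qquad \ell M_{--}=\ell,\qquad \ell M_{-+}u=1,
\]
where the last equality follows from $M_{+-}M_{-+}u=u$. In the gauge $g(+,c)=u(c)$, $g(-,c)=1/\ell(c)$ these four relations become \eqref{twoway}. So $K\in\cN$.
\end{proof}

\section{Finding the dimension of the set with constant largest eigenvalue}\label{pf3}

Call a set $\Lambda$ of widths \emph{sufficient} if it contains
\begin{enumerate}
\item[(i)] three distinct odd primes;
\item[(ii)] a number congruent to $2$ and a number congruent to $3$ modulo $4$;
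\item[(iii)] a pair $n+1$, $2n+1$ with $n\ge1$.
\end{enumerate}
The set $\{2,3,5,7\}$ and every set $\{L:L\ge L_0\}$ are sufficient. Fix a sufficient $\Lambda$, and let $\cD_\Lambda$ be the set of $K$ for which all $\lambda_L$, $L\in\Lambda$, coincide.

To bound its dimension we extend the equations $\Theta_Lv=v$ to a compact space of complex weights. A solution set that is too large would have to meet certain curves and surfaces in that space. On these the equations can be analysed for all the widths we need.

\subsection{Compactifying the space of weights}

Let $Q$ be the Grassmannian of two-dimensional subspaces of $\CC^2\oplus\CC^2$. It is a projective variety of complex dimension four. We write vectors as $(\xi,\eta)$, with coordinates $\xi_\pm,\eta_\pm$. A $2\times2$ matrix $U$ is identified with its graph $\{(U\eta,\eta)\}\in Q$.

For $\Pi=(\Pi^{bc})_{b,c=\pm}\in Q^4$ consider the linear system
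\begin{equation}\label{system}
\bigl(v(+,w),v(-,w);\,v(w,+),v(w,-)\bigr)\in\Pi^{w_1w_L},\qquad w\in\{\pm1\}^L .
\end{equation}
A weight $W$ gives four matrices $W^{bc}(a,d)=W(a,b,c,d)$, and so a point of the chart $\CC^{16}\subset Q^4$. At this point \eqref{system} is the equation $\Theta_Lv=v$.

Let $E_L$ be the set of $\Pi$ for which \eqref{system} has a nonzero solution. It is Zariski closed, since locally it is given by the vanishing of a determinant. Put $E=\bigcap_{L\in\Lambda}E_L$. We shall use the projection
\[
\pi:Q^4\to Q\times Q,\qquad \pi(\Pi)=(\Pi^{++},\Pi^{--}).
\]
Its fibres are copies of $Q\times Q$ with coordinates $(\Pi^{+-},\Pi^{-+})$.

A \emph{test curve} is a morphism $\PP^1\to Q\times Q$ with both components nonconstant. A \emph{test surface} is a morphism $\PP^1\times\PP^1\to Q\times Q$ each of whose components has the form $(x,y)\mapsto l(x)\oplus l'(y)$. Here $l$ and $l'$ are isomorphisms from $\PP^1$ onto the sets of lines in two complementary planes of $\CC^4$.

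\begin{lemma}\label{meet}
A closed subvariety of $Q\times Q$ of dimension at least $7$ meets every test curve. One of dimension at least $6$ meets every test surface.
\end{lemma}

\begin{proof}
We may assume that the subvariety is irreducible and of dimension exactly $7$ or $6$. We use a standard consequence of Kleiman's transversality theorem \cite{Kleiman} and Schubert calculus \cite[\S14.7]{Fulton}: the class of a subvariety of a product of Grassmannians is a nonzero combination of products of Schubert classes, with nonnegative coefficients.

In codimension one these products are $s_1\otimes1$ and $1\otimes s_1$, where $s_1$ is the Pl\"ucker hyperplane class. Both have positive degree on a test curve.

In codimension two they are $s_1\otimes s_1$ and the pullbacks of $s_2$ and $s_{11}$ from either factor. The class $s_2$ consists of the planes containing a given vector, and $s_{11}$ of the planes lying in a given hyperplane. Exactly one plane $l(x)\oplus l'(y)$ contains a general vector, and exactly one lies in a general hyperplane. So these classes have degree one on a test surface. Each $s_1$ pulls back to the class of bidegree $(1,1)$, so $s_1\otimes s_1$ has degree two.

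In both cases the intersection number is positive, so the intersection is nonempty.
\end{proof}

\subsection{Solving the system on test curves and surfaces}

Take signs $\chi(b,c)=\pm1$ and weights $\omega(a,b,c)\in\PP^1=\CC\cup\{\infty\}$. Define $\Pi^{bc}$ by
\begin{equation}\label{mono}
\xi_a=\omega(a,b,c)\,\eta_{a\chi(b,c)},\qquad a=\pm1,
\end{equation}
where the equation $\xi=\infty\cdot\eta$ means $\eta=0$. Then \eqref{system} reads $v(a,w)=\omega\,v(w,d)$ with $d=a\chi(w_1,w_L)$. The map $(a,w)\mapsto(w,d)$ is a permutation, and the system splits over its cycles. These are the periodic spin sequences in which every face satisfies $d=a\chi(b,c)$.

We use the following \emph{cycle rule}. Suppose that $0$ and $\infty$ do not both occur among the weights of a cycle. If $v$ does not vanish identically on that cycle, then all its weights are finite and nonzero, and their product is one. Indeed, a weight $0$ forces a zero of $v$ that propagates backwards around the cycle, and a weight $\infty$ forces one that propagates forwards.

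\begin{lemma}\label{surface}
Let $I$ be the unit matrix. The fibre of $\pi$ over $(2I,2I)$ contains a test surface disjoint from $E$.
\end{lemma}

\begin{proof}
In \eqref{mono} take $\chi=bc$ and
\[
\omega=2\ \ (b=c),\qquad \omega=x\ \ (b\ne c,\ a=c),\qquad \omega=y\ \ (b\ne c,\ a\ne c).
\]
As $x,y$ run over $\PP^1$, this is a test surface in the stated fibre. On a cycle $ac=bd$, so $\sigma_i\sigma_{i+L}=\varepsilon$ is constant. Hence only one of $x,y$ can occur on the cycle. Call it $z$.

For the $i$th face $bc=\varepsilon\sigma_i\sigma_{i+1}$, which has period $L$ in $i$. Let $k$ be the number of faces with $b\ne c$ among $L$ consecutive ones. Multiplying $bc$ over these faces gives $(-1)^k=\varepsilon^{L+1}$. If $L$ is an odd prime, then $k$ is even, so $k<L$.

By the cycle rule, a nonzero solution requires $2^{L-k}|z|^k=1$ on some cycle. Then $0<k<L$ and
\[
1-\log_2|z|=L/k .
\]
This fraction is in lowest terms, so $z$ determines $L$. Thus a point $(x,y)$ lies in $E_L$ for at most two odd primes $L$. By (i) it does not lie in $E$.
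\end{proof}

Put $R=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The map $t\mapsto(tR,tR)$ extends to a test curve. At $t=\infty$ both of its components equal $\CC^2\oplus0$.

\begin{lemma}\label{curve}
For every $t\in\PP^1$ the fibre of $\pi$ over $(tR,tR)$ contains a test curve disjoint from $E$.
\end{lemma}

\begin{proof}
\emph{Case $t\ne0,\infty$.} Choose $\mu>0$ that is not a rational power of $|t|$. In \eqref{mono} take $\chi=-bc$ and
\[
\omega=t\ \ (b=c),\qquad \omega=x\mu^{a}\ \ (b\ne c),\qquad x\in\PP^1 .
\]
This is a test curve in the stated fibre, and the cycle rule applies at all its points. On a cycle $ac=-bd$, so $\sigma_i\sigma_{i+L}$ alternates in sign. After shifting the index we have $\sigma_{i+L}=(-1)^i\sigma_i$. Suppose that the point $x$ lies in $E$. We use the two widths from (ii).

First let $L\equiv2\pmod4$. The sequence then has period $2L$. The faces $i$ and $i+L$ have the following triples $(a,b,c)$:
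\begin{align*}
&(\sigma_i,\sigma_{i+1},\sigma_i)\ \text{ and }\ (\sigma_i,-\sigma_{i+1},\sigma_i)&&\text{for even }i,\\
&(\sigma_i,\sigma_{i+1},-\sigma_i)\ \text{ and }\ (-\sigma_i,\sigma_{i+1},\sigma_i)&&\text{for odd }i.
\end{align*}
In each pair exactly one face has $b\ne c$. On that face $a=\sigma_i$ for even $i$, and $a=\sigma_{i+1}$ for odd $i$. So $x$ occurs on every cycle, and the cycle rule gives $x\ne0,\infty$ and
\begin{equation}\label{even}
|tx|^L\mu^{2m}=1,\qquad m=\sigma_0+\sigma_2+\dots+\sigma_{L-2},
\end{equation}
for some cycle. The sum $m$ has an odd number of terms, so $m\ne0$.

Now let $L\equiv3\pmod4$. Then $\sigma_{i+2L}=-\sigma_i$, so the powers of $\mu$ cancel over $4L$ consecutive faces. Some face of the cycle has $b\ne c$. Otherwise $\sigma_{i+L}=\sigma_{i+1}$ and $\sigma_{i+L+1}=-\sigma_i$ for all $i$. These give $\sigma_{i+2}=-\sigma_i$ and period $L-1$, which forces $4\mid L-1$. Hence the cycle rule gives $|t|^j|x|^k=1$ with integers $j\ge0$ and $k>0$. So $|x|$ is a rational power of $|t|$. By \eqref{even} the same is true of $\mu$, a contradiction.

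\emph{Case $t=0$.} For $b\ne c$ and $x\in\PP^1$ take
\[
\Pi^{bc}=\bigl\{(\xi,\eta):\ \xi_a=2^{ab}\theta\ (a=\pm1),\ \ \theta=x(\eta_++\eta_-)\ \text{ for some }\theta\in\CC\bigr\}.
\]
At $x=\infty$ this means that $\theta$ is free and $\eta_++\eta_-=0$. Each component is a pencil of planes, so this is a test curve.

For finite $x$ the system is $\Theta_Lv=v$, with $W=x2^{ab}$ for $b\ne c$ and $W=0$ for $b=c$. Let $L=n+1\ge2$. Along a closed path of nonzero matrix elements $\sigma_{i+n}=-\sigma_i$. Each state on such a path determines the next, so these paths form disjoint cycles. Therefore $\det(1-\Theta_L)$ is the product over the cycles of one minus the weight of the cycle.

Among $n$ consecutive pairs $(\sigma_i,\sigma_{i+1})$ of a cycle, the number $k$ of unequal pairs is odd. The corresponding faces have total weight $x^n2^{n-2k}$. So a nonzero solution requires
\[
1+\log_2|x|=2k/n\quad\text{with $k$ odd}.
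\]
For the width $2n+1$ the same quantity must equal $2k'/(2n)$ with $k'$ odd. This gives $k'=2k$, which is impossible. By (iii) no finite $x$ lies in $E$.

Now let $x=\infty$ and $L\ge2$. The system becomes
\begin{align*}
&v(a,w)=0&&(w_1=w_L),\\
&v(a,w)=2^{aw_1}\theta(w),\qquad v(w,+)+v(w,-)=0&&(w_1\ne w_L).
\end{align*}
The first line gives $v(w,w_2)=0$ for every $w$. If $w_1\ne w_L$, the second line then gives $v(w,\pm)=0$. Thus $v(\sigma_0,\dots,\sigma_L)=0$ whenever $\sigma_0\ne\sigma_{L-1}$. Taking $a=-w_{L-1}$ in the second line gives $\theta(w)=0$. Hence $v=0$.

\emph{Case $t=\infty$.} Let $\tau(\xi,\eta)=(\eta,\xi)$. Reversing the order of the spins in $v$ turns solutions of \eqref{system} for $(\Pi^{bc})$ into solutions for $(\tau\Pi^{cb})$. So this involution of $Q^4$ preserves $E$. It carries the test curve over $t=0$ to a test curve over $t=\infty$.
\end{proof}

\subsection{Counting dimensions}

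\begin{proof}[Proof of Theorem \ref{dim}]
Let $Z$ be the set of weights $W\in(0,\infty)^{16}$ with $\lambda_L(W)=1$ for all $L\in\Lambda$. Then $Z\subset E$. Let $X$ be an irreducible component of $E$ that contains a point $W\in Z$. We claim that $\dim_\CC X\le13$.

Suppose that $\dim_\CC X\ge14$. The image $Y=\pi(X)$ is closed and irreducible. The fibre of $X$ over every point of $Y$ has dimension at least $14-\dim Y$. There are three cases.

If $\dim Y=8$, then $(2I,2I)\in Y$, and the fibre over this point has dimension at least $6$. By Lemma \ref{meet} it meets the test surface of Lemma \ref{surface}. This is impossible, because $X\subset E$.

If $\dim Y=7$, then by Lemma \ref{meet} the set $Y$ contains $(tR,tR)$ for some $t\in\PP^1$. The fibre over this point has dimension at least $7$. So it meets the test curve of Lemma \ref{curve}, which is again impossible.

If $\dim Y\le6$, then $X$ contains the whole fibre of $\pi$ through $W$. In particular it contains the weight $W'$ obtained by setting $W^{+-}=W^{-+}=0$. Take $L\in\Lambda$ with $L\ge2$. Then $0\le\Theta_L(W')\le\Theta_L(W)$, the two matrices differ, and the second is irreducible. By the Perron--Frobenius theorem \cite{Seneta}, the spectral radius of $\Theta_L(W')$ is strictly less than $\lambda_L(W)=1$. So $W'\notin E_L$, a contradiction.

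The claim follows. Thus $Z$ lies in the real part of a complex algebraic set of dimension at most $13$, and so $\dim Z\le13$. Consider the smooth map that assigns to a positive weight its ten couplings and its five coefficients of the terms \eqref{five}. It sends $Z$ onto $\cD_\Lambda\times\RR^5$. Smooth maps do not increase dimension, so $\dim\cD_\Lambda\le8$. The set $\cD$ is a countable union of such sets, so $\dim\cD\le8$.

For the lower bound, \eqref{const} shows that $\cB_d\subset\cD_\Lambda$. The weights satisfying \eqref{corner} are $P=e^{d\psi}/(2\cosh\psi)$, where $\psi$ is an arbitrary function of $a,b,c$. To first order in $\psi$ we have $\ln P=-\ln2+d\psi$. So, to first order, the coefficients of $1,a,b,c,ab,ac,bc,abc$ in $\psi$ equal $h',K_4,K_2,K_1,K_7,K_5,K_8,K_9$. The map $\psi\mapsto K$ therefore has rank eight at $\psi=0$. Hence $\dim\cB_d=8$, as found in \cite{K2,K3}, and the theorem follows.
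\end{proof}

\end{document}
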